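\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\pc}{\overline{p}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tq}{\widetilde{q}}

\begin{document}

\title{Carbon Auctions with a Dominant Firm:\\ Constant Welfare Guarantees at Every Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regulator sells emission licenses in a uniform-price auction with a cap, a price floor and possibly a price ceiling. Firms have independent concave valuations, and pollution has a convex social cost. Let $\opt$ be the best expected welfare of any such auction under truthful bidding. Goldner, Immorlica and Lucier asked whether the parameters can be set so that every Bayes-Nash equilibrium earns a constant fraction of $\opt$. They obtained such a bound after subtracting the welfare that a single firm can generate.

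We show that nothing needs to be subtracted. For every market there is a cap and a price floor at which every equilibrium has expected welfare at least $\opt/3.85$, even if firms overbid. No factor below $3$ is possible. When each firm has a constant marginal value up to a capacity, the optimal factor is exactly $3$. Independence is essential: with correlated valuations no constant factor is possible.
\end{abstract}

\section{Introduction}

Emission trading systems distribute many of their licenses through uniform-price auctions. The regulator announces a cap on the number of licenses, often together with a floor and a ceiling on the price. These parameters must be chosen before demand is known. Their purpose is to balance the value that firms derive from polluting against the damage that pollution causes.

Large firms have reason to misreport in such an auction, so licenses may end up with firms that value them less. Without a social cost, this loses at most a constant fraction of the welfare, provided that nobody overbids~\cite{dKMST}. With a social cost, welfare is a difference of two quantities that can nearly cancel, and a small misallocation can make it negative.

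Goldner, Immorlica and Lucier~\cite{GIL} formalized this problem. Their benchmark $\opt$ is the largest expected welfare that any cap, floor and ceiling achieve under truthful bidding. They studied \emph{safe-price} auctions, whose floor equals the average social cost of selling the whole cap. Their main theorem, combined with their reductions, gives a safe-price auction in which every equilibrium without overbidding has expected welfare at least
\[
\frac{\opt-2W^{(1)}}{2\cdot 26\cdot 3.15}\;\approx\;\frac{\opt-2W^{(1)}}{164}.
\]
Here $W^{(1)}$ is the expected welfare of serving only the best single firm. The bound is empty when one firm dominates the market, and \cite[Example~2]{GIL} shows that safe-price auctions can indeed fail in that case. This leaves open the question that motivates their paper: does \emph{some} setting of the parameters always earn a constant fraction of $\opt$ at every equilibrium?

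\subsection{Our Results}

The answer is yes. For every convex social cost and all independent distributions over concave valuations, there is a cap and a floor at which every Bayes-Nash equilibrium has expected welfare at least $\opt/3.85$ (Theorem~\ref{thm:main}). The auction needs no ceiling, and we do not assume that firms avoid overbidding. The guarantee also holds whenever firms use undominated bids, whether or not these form an equilibrium.

The constant is close to the best possible. There are markets in which every choice of cap, floor and ceiling has an equilibrium with welfare at most $(1/3+\varepsilon)\opt$ (Theorem~\ref{thm:lower}). In these markets every valuation is \emph{flat}, meaning that it has a constant marginal value up to a capacity. For flat valuations we prove the matching upper bound, so the optimal factor is $3$. If the benchmark may not use a ceiling, the factors $3.85$ and $3$ become $2.85$ and $2$, and the latter is again tight. Finally, no constant factor is possible for correlated valuations, even with two flat firms that do not overbid (Theorem~\ref{thm:correlated}).

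Our proof does not use a price of anarchy bound. We first show that an equilibrium sells the same \emph{number} of licenses as truthful bidding, so the social costs are equal. The only loss comes from low-value units displacing high-value units when the cap binds. At a well-chosen floor, the shortfall of the low-value units is bounded in terms of the cost function and the random quantity sold. We charge each realization of that quantity to a second auction that uses it as its cap. Thus either the well-chosen floor remains good at equilibrium, although it may be far from safe, or one of these other auctions is good.

We do not determine the optimal factor for general concave valuations, which lies between $3$ and $3.85$. Our lower bound of $3$ uses overbidding, and for equilibria without overbidding we prove a lower bound of only $2$.

\subsection{Related Work}

The comparison of price and quantity instruments goes back to Weitzman~\cite{Weitzman}, and demand reduction in uniform-price auctions is analyzed in~\cite{ACPRW}. The closest work to ours is~\cite{GIL}, and we know of no later improvement of its guarantee. Besides the model, we take two ideas from it. One is to treat the licenses sold through a ceiling separately. The other is to use the optimality of the floor to limit negative contributions to welfare.

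For a fixed supply and no social cost, the price of anarchy of the uniform-price auction is studied in~\cite{MT,dKMST,BMTT,KST}. In that setting, Babaioff, Immorlica, Li and Lucier~\cite{BILL} show that a balanced reserve price secures a constant fraction of the optimal welfare, even when licenses can be resold.

Our bounds for auctions with a high floor follow the revenue-and-surplus argument for prophet inequalities~\cite{SC,KW,FGL}; see~\cite{CDL} for a static price and many units. The one-unit form of the integral in Lemma~\ref{lem:floor}(b) appears in the analysis of threshold rules by Correa et al.~\cite{Correa}. Sekar~\cite{Sekar} balances profit against surplus under convex production costs. He obtains half of the first-best welfare from a static price and a supply limit, in a model where each buyer takes at most one copy of each good. His preprint remarks that this extends to buyers who want several copies. However, the one-firm example in \cite[Appendix~C]{GIL} shows that no price and cap then approximate the first-best welfare. Multi-unit demand is therefore the main difficulty, and it is the reason for using $\opt$ as the benchmark. Worst-case rationing has also been studied for price controls~\cite{ATW}.

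\subsection{Roadmap}

Section~\ref{sec:prelims} gives the model. Section~\ref{sec:rationing} reduces equilibrium analysis to a question about rationing and disposes of price ceilings. Section~\ref{sec:main} proves the main theorem, first for flat valuations and then in general. The lower bounds are proved in Appendices~\ref{app:lower} and~\ref{app:correlated}.

\section{Preliminaries}\label{sec:prelims}

We use the model of~\cite{GIL}. Firm $i\in\{1,\dots,n\}$ has a private non-decreasing concave valuation $V_i$ on the non-negative integers. We normalize $V_i(0)=0$ and write $v_i(k)=V_i(k)-V_i(k-1)$. Valuations are random with $\E[v_i(1)]<\infty$, and they are independent across firms except in Theorem~\ref{thm:correlated}. A valuation is \emph{flat} if it has the form $x\mapsto u\min\{x,k\}$, with \emph{value} $u\ge0$ and \emph{capacity} $k\le\infty$. A firm's value and capacity may be correlated with each other.

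The social cost $Q$ is non-decreasing and convex, with $Q(0)=0$ and marginal costs $q_k=Q(k)-Q(k-1)$. The welfare of an allocation $\mathbf x$ is $\sum_iV_i(x_i)-Q(\sum_ix_i)$.

Let $v(1)\ge v(2)\ge\cdots$ be the largest marginal values over all firms, and let $V(x)=\sum_{k\le x}v(k)$. For a price $t$ and a cap $c$, write
\[
d_i(t)=|\{k: v_i(k)\ge t\}|,\qquad D(t)=\sum_i d_i(t),\qquad D_{-i}(t)=\sum_{j\ne i}d_j(t),\qquad X_c(t)=\min\{c,D(t)\}.
\]

\begin{definition}[\cite{GIL}]
A \emph{cap-and-price auction} $M(C,p,\pc)$ has an integer cap $C\ge1$, a floor $p\ge0$ and a ceiling $\pc\in(p,\infty]$. Each firm submits a non-increasing sequence of marginal bids. A bid is \emph{eligible} if it is at least $p$.
\begin{enumerate}
\item If at least $C$ bids are at least $\pc$, exactly those bids win, and the price is $\pc$.
\item If fewer than $C$ bids are eligible, all of them win, and the price is $p$.
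\item Otherwise the $C$ highest bids win, and the price is the lowest winning bid.
\end{enumerate}
We write $M(C,p)$ when $\pc=\infty$.
\end{definition}

Ties favor the firm with the lower index, and within a firm the earlier bid. We consider only ceilings with $\E[V(D(\pc))]<\infty$, so that truthful welfare is well defined. A firm's utility is its value minus its payment. A \emph{Bayes-Nash equilibrium} is a profile of possibly mixed strategies in which every type of every firm maximizes its expected utility. A firm \emph{overbids} if some marginal bid exceeds the corresponding marginal value.

Let $W(M)$ be the expected welfare of $M$ under truthful bidding, and let $\opt=\sup_M W(M)$, which we assume is finite. For an auction without a ceiling we abbreviate
\[
W(C,p)=W(M(C,p))=\E\sum_{k=1}^C\bigl(v(k)-q_k\bigr)\ind{v(k)\ge p}.
\]

Call a price $p>0$ \emph{regular} if $\Pr[v_i(k)=p]=0$ for all $i$ and $k$. All but countably many positive prices are regular. We will use two measures of how much of a cap $c$ is demanded at price $t$:
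\[
h_c(t)=\frac{\E[X_c(t)]}{c},\qquad \eta_c(t)=\sum_i\frac{\E[\min\{c,d_i(t)\}]}{c}.
\]
Both are non-increasing in $c$ and in $t$. For $y_i\in[0,1]$ we have $(1-\sum_iy_i)^+\le\prod_i(1-y_i)$. Taking $y_i=\min\{c,d_i(t)\}/c$ and using independence gives $1-h_c(t)\le e^{-\eta_c(t)}$. Hence
\begin{equation}\label{eq:heta}
h_c(t)\le\eta_c(t)\le-\ln\bigl(1-h_c(t)\bigr).
\end{equation}

\section{Price Floors and Rationing}\label{sec:rationing}

We will bound equilibrium welfare from below by letting an adversary decide who is served when demand at the floor exceeds the cap.

\begin{definition}
Fix a cap $c$ and a regular floor $p$. A \emph{rationing} is an allocation $\mathbf x$ with $x_i\le d_i(p)$ for all $i$ and $\sum_ix_i=X_c(p)$. The \emph{guaranteed welfare} $G(c,p)$ is the expectation, over valuations, of the least welfare of any rationing. Let $G^*$ be the supremum of $G(c,p)$ over all caps and regular floors.
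\end{definition}

We have $G(1,p)\ge0$ for $p>q_1$, and $G(c,p)\le W(c,p)$ always. So $0\le G^*\le\opt$.

\begin{lemma}\label{lem:eq}
Let $p$ be regular. In every Bayes-Nash equilibrium of $M(c,p)$, the allocation is almost surely a rationing. In particular, the expected welfare is at least $G(c,p)$.
\end{lemma}

\begin{proof}
Fix a firm $i$ and let $d=d_i(p)$. Almost surely $v_i(k)>p$ for $k\le d$ and $v_i(k)<p$ for $k>d$. Given a bid sequence $b$ with $m$ eligible bids, define $b'(k)=\max\{b(k),p\}$ for $k\le d$ and $b'(k)=0$ for $k>d$. We compare $b'$ with $b$ against arbitrary opposing bids. Note that the price is the $c$-th highest entry in the list of eligible bids padded with copies of $p$.

Suppose $m\ge d$. Then $b'$ withdraws the bids numbered above $d$. The firm's other bids outrank these, so they win or lose as before, and the price does not rise. Each withdrawn bid that was winning cost more than its value. So $b'$ is at least as good as $b$, and strictly better if $b$ wins more than $d$ licenses.

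Suppose $m<d$. Then $b'$ adds bids equal to $p$. This changes neither the price nor the fate of the firm's earlier bids. A new bid can win only at price $p$, which is below its value. If fewer than $c$ licenses were sold under $b$, the first new bid wins. So $b'$ is at least as good as $b$, and strictly better if fewer than $c$ licenses were sold.

In equilibrium the cases of strict improvement have probability zero. Hence almost surely $x_i\le d_i(p)$ for all $i$, with equality for all $i$ whenever fewer than $c$ licenses are sold.
\end{proof}

The proof also shows that $b$ is weakly dominated unless $\min\{m,c\}=\min\{d,c\}$. So every profile of undominated bids produces a rationing, and our guarantees are meaningful even when no exact equilibrium exists. The deviation $b'$ does not overbid if $b$ does not, so the lemma remains true if overbidding is forbidden.

Next, a ceiling adds at most $G^*$ to the benchmark.

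\begin{lemma}\label{lem:ceiling}
Every cap-and-price auction satisfies $W(M(C,p,\pc))\le W(C,p)+G^*$.
\end{lemma}

The proof appears in Appendix~\ref{app:omitted}. The extra licenses sold through the ceiling are worth no more than an uncapped sale at a suitable price, and an uncapped sale involves no rationing.

It remains to compare $G$ with $W$, which we do one value level at a time. Fix $c$ and a regular $p$. The welfare of a rationing $\mathbf x$ is
\begin{equation}\label{eq:layer}
pX_c(p)-Q(X_c(p))+\int_p^\infty\sum_i\min\{x_i,d_i(t)\}\,dt .
\end{equation}
For $t>p$, define
\begin{gather*}
\Lambda(t)=\max\Bigl\{\sum_i\bigl(x_i-d_i(t)\bigr)^+ : 0\le x_i\le d_i(p)\text{ for all }i,\ \sum_ix_i\le c\Bigr\},\\
\Delta(t)=\Lambda(t)-\bigl(X_c(p)-X_c(t)\bigr),\qquad \delta(t)=\E\bigl[X_c(p)-X_c(t)\bigr].
\end{gather*}
Thus $\Lambda(t)$ is the largest number of licenses that can go to units of value below $t$. Truthful bidding gives such units $X_c(p)-X_c(t)$ licenses. The excess $\Delta(t)$ counts \emph{displaced} units of value at least $t$. We have $0\le\Delta(t)\le\Lambda(t)$ and $\E[\Lambda(t)]=\delta(t)+\E[\Delta(t)]$.

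The integrand in \eqref{eq:layer} equals $X_c(t)$ under truthful bidding. For every rationing it is at least $X_c(p)-\Lambda(t)=X_c(t)-\Delta(t)$. Therefore
\begin{equation}\label{eq:loss}
W(c,p)\le G(c,p)+\int_p^\infty\E[\Delta(t)]\,dt .
\end{equation}

For flat valuations, displacement is controlled by the truthful quantity $\delta(t)$.

\begin{lemma}\label{lem:flat}
If all valuations are flat, then $(1-h_c(t))\,\E[\Delta(t)]\le h_c(t)\,\delta(t)$ for all $t>p$.
\end{lemma}

\begin{proof}
Let $a_i=\min\{c,d_i(t)\}$ and $e_i=\min\{c,d_i(p)\}-a_i$. By flatness, one of $a_i$ and $e_i$ is zero. So, with $z_i=a_i-e_i$,
\[
X_c(t)=\min\Bigl\{c,\sum_i z_i^+\Bigr\},\qquad \Lambda(t)=\min\Bigl\{c,\sum_i(-z_i)^+\Bigr\},\qquad X_c(p)=\min\{c,X_c(t)+\Lambda(t)\}.
\]
It follows that $\Delta(t)=(X_c(t)+\Lambda(t)-c)^+\le X_c(t)\Lambda(t)/c$. Harris's inequality~\cite{Harris,EPW} states that a bounded non-decreasing function and a bounded non-increasing function of independent real random variables have non-positive covariance. Applying it to the $z_i$ gives $\E[\Delta(t)]\le h_c(t)\E[\Lambda(t)]=h_c(t)(\delta(t)+\E[\Delta(t)])$.
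\end{proof}

The last lemma of this section bounds the guaranteed welfare by a profit term plus a surplus term. We will apply it to floors above the safe price $Q(c)/c$.

\begin{lemma}\label{lem:floor}
Let $p$ be regular and write $h=h_c(p)$.
\begin{enumerate}
\item[(a)] $\displaystyle G(c,p)\ge h\,(pc-Q(c))+(1-h)\,c\int_p^\infty\eta_c(t)\,dt$.
\item[(b)] If all valuations are flat and $h<1$, then $\displaystyle G(c,p)\ge h\,(pc-Q(c))+(1-h)\,c\int_p^\infty\frac{h_c(t)}{1-h_c(t)}\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:layer}. By convexity, $pX-Q(X)\ge(X/c)(pc-Q(c))$ for $0\le X\le c$, which gives the first term in both parts.

For (a), every rationing has $x_i\ge\min\{d_i(p),(c-D_{-i}(p))^+\}$. Since $\min\{y,z\}\ge yz/c$ for $y,z\in[0,c]$, we get
\[
\min\{x_i,d_i(t)\}\ge\min\{c,d_i(t)\}\cdot\bigl(1-D_{-i}(p)/c\bigr)^+\qquad\text{for }t>p.
\]
The two factors are independent, and the second has expectation at least $1-h$. Summing over $i$ proves (a).

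For (b), the integrand in \eqref{eq:layer} is at least $X_c(t)-\Delta(t)$. By Lemma~\ref{lem:flat}, this has expectation at least
\[
c\,h_c(t)-\frac{h_c(t)}{1-h_c(t)}\,c\,\bigl(h-h_c(t)\bigr)=(1-h)\,c\,\frac{h_c(t)}{1-h_c(t)}.\qedhere
\]
\end{proof}

\section{Welfare Approximation}\label{sec:main}

We can now state our results formally.

\begin{theorem}\label{thm:main}
Suppose that valuations are independent.
\begin{enumerate}
\item[(a)] There are a cap $C$ and a floor $p$ such that every Bayes-Nash equilibrium of $M(C,p)$ has expected welfare at least $\opt/3.85$.
\item[(b)] If all valuations are flat, then for every $\varepsilon>0$ the factor $3.85$ can be replaced by $3+\varepsilon$.
\end{enumerate}
Against the benchmark $\sup_{C,p}W(C,p)$, which excludes ceilings, the factors are $2.85$ and $2+\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is a market with three independent flat firms and $\opt>0$ in which every cap-and-price auction has a Bayes-Nash equilibrium of expected welfare at most
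\[
\min\Bigl\{\bigl(\tfrac13+\varepsilon\bigr)\opt,\ \bigl(\tfrac12+\varepsilon\bigr)\sup_{C,p}W(C,p)\Bigr\}.
\]
There is also such a market in which every cap-and-price auction has an equilibrium without overbidding of expected welfare at most $(\frac12+\varepsilon)\opt$.
\end{theorem}

\begin{theorem}\label{thm:correlated}
For every integer $m\ge3$ there is a market with two flat firms with correlated valuations in which $\opt\ge m-2$, but every cap-and-price auction has a Bayes-Nash equilibrium without overbidding of expected welfare at most $12$.
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:correlated} are proved in Appendices~\ref{app:lower} and~\ref{app:correlated}. Theorem~\ref{thm:main} is a consequence of the following inequality, which makes no reference to strategic behavior.

\begin{theorem}\label{thm:key}
Suppose that valuations are independent. Let $\theta=1$ if all valuations are flat, and let $\theta=7/3$ otherwise. Then $W(C,p_0)\le(2+\ln\theta)\,G^*$ for every cap $C$ and floor $p_0\ge0$.
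\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:key} and Lemma~\ref{lem:ceiling} give $\opt\le(3+\ln\theta)G^*$, and $\ln(7/3)<0.85$. If $G^*>0$, choose a cap and a regular floor whose guaranteed welfare is close enough to $G^*$, and apply Lemma~\ref{lem:eq}. If $G^*=0$, use cap $1$ and any regular floor above $q_1$. For the benchmark without ceilings, omit Lemma~\ref{lem:ceiling}.
\end{proof}

The rest of this section proves Theorem~\ref{thm:key}. Fix $C$ and a number $\alpha>G^*$. It suffices to show that $W(C,p_0)\le(2+\ln\theta)\alpha$.

We begin by raising all low marginal costs to a common level $\rho$. Define
\[
\Gamma(t)=\sum_{k\le C}(t-q_k)^+=\max_{0\le x\le C}\bigl(tx-Q(x)\bigr),
\]
and let $\rho>q_1$ solve $\Gamma(\rho)=\theta\alpha$. Let $c_0=|\{k\le C:q_k<\rho\}|$, so that $c_0\ge1$. For $1\le k,x\le C$ put
\[
\tq_k=\max\{q_k,\rho\},\qquad \tQ(x)=\sum_{k\le x}\tq_k,\qquad \tau_x=\tQ(x)/x,
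\]
and set $\tQ(0)=0$ and $\tau_0=\rho$. The average cost $\tau_x$ is non-decreasing in $x$ and equals $\rho$ for $x\le c_0$. The difference $\tQ-Q$ is concave, vanishes at $0$, and equals $\theta\alpha$ from $c_0$ onward. Hence
\begin{equation}\label{eq:shift}
\tQ(x)-Q(x)\ge\theta\alpha\min\{x/c_0,1\},\qquad\text{and}\qquad \tau_c\,c-Q(c)=\theta\alpha\quad\text{for }c_0\le c\le C.
\end{equation}
Applying Lemma~\ref{lem:floor}(a) at a regular floor between $\tau_c$ and $t$ now gives
\begin{equation}\label{eq:hbound}
h_c(t)\le\frac{G^*}{\theta\alpha}<\frac1\theta\qquad\text{for }c_0\le c\le C\text{ and }t>\tau_c.
\end{equation}

The truthful welfare under the raised costs, and its best value over floors, are
\[
\tW(p)=\E\sum_{k\le C}\bigl(v(k)-\tq_k\bigr)\ind{v(k)\ge p},\qquad S=\sup_{p>\rho}\tW(p).
\]
By dominated convergence $\tW$ is left-continuous, so the supremum may be taken over regular floors. We first bound the welfare lost by raising the costs.

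\begin{claim}\label{cl:low}
$W(C,p_0)\le S+(1+\ln\theta)\alpha$ for every $p_0\ge0$.
\end{claim}

\begin{proof}
For each $k\le C$,
\[
\bigl(v(k)-q_k\bigr)\ind{v(k)\ge p_0}\le\bigl(v(k)-\tq_k\bigr)\ind{v(k)\ge p_0,\ v(k)>\rho}+\bigl(\min\{v(k),\rho\}-q_k\bigr)^+ .
\]
The expected sum of the first terms on the right is $\tW(p_0)$ if $p_0>\rho$, and $\lim_{p\downarrow\rho}\tW(p)$ otherwise. In both cases it is at most $S$.

Let $k(t)=|\{k\le C:q_k<t\}|$, which equals $\Gamma'(t)$ for all but finitely many $t$. The second terms sum to $\int_0^\rho\min\{k(t),D(t)\}\,dt$. If $t$ is regular and $c=k(t)\ge1$, then $tc-Q(c)=\Gamma(t)$, so Lemma~\ref{lem:floor}(a) gives $h_c(t)\le\alpha/\Gamma(t)$. The expected sum of the second terms is therefore at most
\[
\int_{q_1}^\rho\Gamma'(t)\min\{1,\alpha/\Gamma(t)\}\,dt=\int_0^{\theta\alpha}\min\{1,\alpha/y\}\,dy=(1+\ln\theta)\alpha.\qedhere
\]
\end{proof}

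It remains to prove that $S\le\alpha$. Fix $\varepsilon>0$ and a regular floor $p>\rho$ with $\tW(p)\ge S-\varepsilon$. From now on $\Lambda$, $\Delta$ and $\delta$ refer to the cap $C$ and this floor. By \eqref{eq:shift} and \eqref{eq:loss},
\begin{equation}\label{eq:goal}
S-\varepsilon\le W(C,p)-\theta\alpha\,h_{c_0}(p)\le\alpha+\int_p^\infty\E[\Delta(t)]\,dt-\theta\alpha\,h_{c_0}(p).
\end{equation}
So we must show that the total displacement is at most $\theta\alpha\,h_{c_0}(p)$, up to an error that vanishes with $\varepsilon$.

Call a bounded non-increasing function $\omega:(\rho,\infty)\to[0,\infty)$ a \emph{weight} if $c\int_{\tau_c}^\infty\omega(t)\,dt\le\alpha$ for all $c_0\le c\le C$. Since $\tau_x=\tau_{c_0}$ for $x\le c_0$, every weight satisfies
\begin{equation}\label{eq:weight}
x\int_{\tau_x}^\infty\omega(t)\,dt\le\alpha\min\{x/c_0,1\}\qquad\text{for }0\le x\le C.
\end{equation}
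The next claim is the central step. Since raising the floor does not help, the licenses sold to low-value units can be charged to the realized quantity.

\begin{claim}\label{cl:floor}
If $\omega$ is a weight and $\omega\le B$, then $\int_p^\infty\omega(t)\delta(t)\,dt\le\alpha\,h_{c_0}(p)+B\varepsilon$.
\end{claim}

\begin{proof}
Write $X=X_C(p)$. Fix $r>p$ and let $g(x)=rx-\tQ(x)$. Raising the floor from $p$ to $r$ removes the licenses numbered $X_C(r)+1,\dots,X$. For each of these, $r-v(k)=\int_p^r\ind{v(k)<t}\,dt$. Hence
\[
-\varepsilon\le\tW(p)-\tW(r)=\E\bigl[g(X)-g(X_C(r))\bigr]-\int_p^r\delta(t)\,dt .
\]
For $y\le x$ we have $g(x)-g(y)\le g(x)^+$. This is clear if $g(y)\ge0$. If $g(y)<0$, then concavity and $g(0)=0$ give $g(x)\le g(y)$. Since $g(X)^+=X(r-\tau_X)^+$ and $\tau_X\ge\rho$, we conclude that
\begin{equation}\label{eq:major}
\int_p^r\delta(t)\,dt\le\varepsilon+\int_\rho^r\E\bigl[X\ind{\tau_X<t}\bigr]\,dt .
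\end{equation}
This extends to $r=\infty$ by monotone convergence. It also holds for $\rho\le r\le p$ if the left side is read as zero.

For each $y\in[0,B]$, the set $\{t:\omega(t)>y\}$ is an interval, possibly empty, from $\rho$ to some $r_y$. Apply \eqref{eq:major} with $r=r_y$, integrate over $y$, and use \eqref{eq:weight}:
\[
\int_p^\infty\omega(t)\delta(t)\,dt\le B\varepsilon+\E\Bigl[X\int_{\tau_X}^\infty\omega(t)\,dt\Bigr]\le B\varepsilon+\alpha\,\E\bigl[\min\{X/c_0,1\}\bigr]=B\varepsilon+\alpha\,h_{c_0}(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key} for flat valuations]
Here $\theta=1$. Let $\omega(t)=h_C(t)/(1-h_C(t))$, which is non-increasing. By \eqref{eq:hbound}, $h_C(t)\le h_{c_0}(t)\le G^*/\alpha<1$ for $t>\rho$. So $\omega$ is bounded by a number $B$ that does not depend on $\varepsilon$.

Let $c_0\le c\le C$ and let $r>\tau_c$ be regular. Then $rc-Q(c)\ge\alpha$ by \eqref{eq:shift}. Since $h_C\le h_c$, Lemma~\ref{lem:floor}(b) gives
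\[
\alpha\ge h_c(r)\,\alpha+\bigl(1-h_c(r)\bigr)\,c\int_r^\infty\omega(t)\,dt .
\]
Thus $c\int_r^\infty\omega\le\alpha$, and letting $r\downarrow\tau_c$ shows that $\omega$ is a weight.

Lemma~\ref{lem:flat} gives $\E[\Delta(t)]\le\omega(t)\delta(t)$. Claim~\ref{cl:floor} and \eqref{eq:goal} then give $S\le\alpha+(B+1)\varepsilon$. Let $\varepsilon\to0$ and apply Claim~\ref{cl:low}.
\end{proof}

\subsection{The General Case}

Lemma~\ref{lem:flat} fails for general concave valuations. A firm may have low-value units that truthful bidding never serves, but that a rationing does.

\begin{example}
Let the cap be $2$ and the floor $1/2$. Firm~1 always values a single license at $2$. With probability $1/2$, firm~2 has marginal values $2$ and $1$, and otherwise it has no value. At level $t=3/2$ we have $\delta(t)=0$. However, a rationing may give both licenses to firm~2, so $\E[\Delta(t)]=1/2$.
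\end{example}

The displaced firm in this example is small. We show that small firms account for all of the additional displacement.

\begin{lemma}\label{lem:general}
For every $t>p$ and every integer $1\le s\le C$,
\[
\bigl(1-\eta_s(t)\bigr)\,\E[\Delta(t)]\le\eta_s(t)\Bigl(\delta(t)+\sum_i\E\bigl[d_i(t)\ind{d_i(t)\le s}\bigr]\Bigr).
\]
\end{lemma}

\begin{proof}
Write $a_i=d_i(t)$, $\Lambda=\Lambda(t)$ and $\Delta=\Delta(t)$. Define $\Lambda_{-i}$ in the same way as $\Lambda$, with the extra constraint $x_i=0$. Then $\Lambda_{-i}\le\Lambda$, and $\Lambda_{-i}$ is independent of $V_i$. We first show that for every valuation profile,
\begin{equation}\label{eq:pointwise}
\Delta\le\sum_i\left(\frac{\min\{a_i,s\}}{s}\,\Lambda_{-i}+a_i\ind{a_i\le s}\,\frac{\min\{C,D_{-i}(t)\}}{C}\right).
\end{equation}

If $D(p)\le C$, then $\Delta=0$. So assume that $X_C(p)=C$. Let $\mathbf x$ attain $\Lambda$, and define
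\[
J=\{j:x_j>a_j\},\qquad A=\sum_{j\in J}a_j,\qquad R=\sum_{i\notin J}a_i .
\]
Then $A+\Lambda=\sum_{j\in J}x_j\le C$ and $\Delta=\Lambda-C+\min\{C,A+R\}$. For each $i\notin J$ we have $\Lambda_{-i}=\Lambda$ and $A\le\min\{C,D_{-i}(t)\}$.

If some $i\notin J$ has $a_i>s$, then the $i$-th summand in \eqref{eq:pointwise} equals $\Lambda\ge\Delta$, and we are done. Otherwise, we claim that $\Delta\le R(A+\Lambda)/C$. If $R>C$, this follows from $\Delta\le\Lambda$. If $R\le C$, it follows from $\Delta\le A+\Lambda+R-C$ and $(C-R)(C-A-\Lambda)\ge0$. Since $s\le C$, we obtain
\[
\Delta\le\sum_{i\notin J}\Bigl(\frac{a_i}{s}\,\Lambda+a_i\,\frac AC\Bigr),
\]
which implies \eqref{eq:pointwise}.

Now take expectations in \eqref{eq:pointwise}. By independence,
\[
\E[\Delta]\le\eta_s(t)\,\E[\Lambda]+h_C(t)\sum_i\E\bigl[a_i\ind{a_i\le s}\bigr].
\]
Finally, $\E[\Lambda]=\delta(t)+\E[\Delta]$ and $h_C(t)\le h_s(t)\le\eta_s(t)$.
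\end{proof}

From here on $\theta=7/3$. For $c_0\le c\le C$ and $t>\tau_c$, inequality \eqref{eq:hbound} gives $h_c(t)<3/7$. The function $-\ln(1-h)$ is convex and vanishes at $0$, and $\ln(7/4)<4/7$. So \eqref{eq:heta} yields
\begin{equation}\label{eq:etabound}
\eta_c(t)\le\tfrac43\,h_c(t)<\tfrac47\qquad\text{for }c_0\le c\le C\text{ and }t>\tau_c .
\end{equation}
We let the threshold for being small depend on the level. For $t>\rho$, define
\[
s(t)=\max\{c\le C:\tau_c<t\},\qquad \omega(t)=\frac{\eta_{s(t)}(t)}{1-\eta_{s(t)}(t)},\qquad \sigma(t)=\sum_i\E\bigl[d_i(t)\ind{d_i(t)\le s(t)}\bigr].
\]
The function $s(t)$ is non-decreasing and at least $c_0$. By Lemma~\ref{lem:general},
\begin{equation}\label{eq:twoterms}
\E[\Delta(t)]\le\omega(t)\delta(t)+\omega(t)\sigma(t)\qquad\text{for }t>p.
\end{equation}

\begin{claim}\label{cl:weight}
The function $\omega$ is a weight, and $\omega\le4/3$.
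\end{claim}

\begin{proof}
The upper bound follows from \eqref{eq:etabound}. Since $\eta_c(t)$ is non-increasing in both $c$ and $t$, the function $\omega$ is non-increasing.

Let $c_0\le c\le C$, let $r>\tau_c$ be regular, and write $h=h_c(r)$ and $\eta=\eta_c(r)$. By \eqref{eq:shift} we have $rc-Q(c)\ge2\alpha$. Lemma~\ref{lem:floor}(a) and \eqref{eq:heta} then give
\[
c\int_r^\infty\eta_c(t)\,dt\le\alpha\,\frac{1-2h}{1-h}=\alpha\Bigl(2-\frac1{1-h}\Bigr)\le\alpha\,(2-e^{\eta})\le\alpha\,(1-\eta).
\]
For $t\ge r$ we have $s(t)\ge c$, so $\omega(t)\le\eta_c(t)/(1-\eta)$. Hence $c\int_r^\infty\omega\le\alpha$. Now let $r\downarrow\tau_c$.
\end{proof}

Claim~\ref{cl:floor} therefore handles the first term of \eqref{eq:twoterms}. For the second term, we charge each small firm to the auction whose cap is that firm's own demand.

\begin{claim}\label{cl:small}
$\int_p^\infty\omega(t)\sigma(t)\,dt\le\alpha\,\eta_{c_0}(p)$.
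\end{claim}

\begin{proof}
Fix a firm $i$ and its valuation, and let $T=\{t>p:d_i(t)\le s(t)\}$. This set is non-empty, since $d_i(t)=0$ for large $t$. Let $x=\max_{t\in T}d_i(t)\le C$, attained at $t_1\in T$.

Every $t\in T$ satisfies $x\le s(t)$. Indeed, if $t\le t_1$ then $x\le d_i(t)\le s(t)$, and if $t>t_1$ then $x\le s(t_1)\le s(t)$. Consequently $\tau_x\le\tau_{s(t)}<t$ for all $t\in T$. By \eqref{eq:weight} and $x\le d_i(p)$,
\[
\int_T\omega(t)\,d_i(t)\,dt\le x\int_{\tau_x}^\infty\omega(t)\,dt\le\alpha\,\frac{\min\{c_0,d_i(p)\}}{c_0}.
\]
Take expectations and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key} in general]
Combine \eqref{eq:twoterms} with Claims~\ref{cl:floor}, \ref{cl:weight} and~\ref{cl:small}, and use \eqref{eq:etabound} with $c=c_0$ and $t=p$:
\[
\int_p^\infty\E[\Delta(t)]\,dt\le\alpha\,h_{c_0}(p)+\alpha\,\eta_{c_0}(p)+\tfrac43\varepsilon\le\tfrac73\,\alpha\,h_{c_0}(p)+\tfrac43\varepsilon .
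\]
By \eqref{eq:goal}, $S\le\alpha+\frac73\varepsilon$. Let $\varepsilon\to0$ and apply Claim~\ref{cl:low}.
\end{proof}

\appendix

\section{Omitted Proofs from Section~\ref{sec:rationing}}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:ceiling}]
Assume that $\pc$ is finite. Under truthful bidding, license $k\le C$ is sold exactly when $v(k)\ge p$, and license $k>C$ is sold exactly when $v(k)\ge\pc$. Hence
\[
W(M(C,p,\pc))-W(C,p)=\E\sum_{k>C}\bigl(v(k)-q_k\bigr)\ind{v(k)\ge\pc}.
\]
Let $r=\max\{\pc,q_C\}$ and $N=D(r)$. Replacing $\pc$ by $r$ in this sum deletes only negative terms. Extending the sum to $k\le C$ then adds only non-negative terms. So the difference is at most $\E[V(N)-Q(N)]$, and we must show that this is at most $G^*$.

We know that $\E[V(N)]<\infty$, and we may assume that $\E[Q(N)]<\infty$. For every cap $K$ and regular floor $p'<r$, the rationing is unique when $D(p')\le K$. Therefore
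\[
G^*\ge G(K,p')\ge\E\Bigl[\bigl(V(D(p'))-Q(D(p'))\bigr)\ind{D(p')\le K}\Bigr]-Q(K)\Pr[D(p')>K].
\]
As $p'\uparrow r$, the integer $\min\{D(p'),K+1\}$ converges to $\min\{N,K+1\}$. By dominated convergence, the inequality holds with $N$ in place of $D(p')$. Now let $K\to\infty$, noting that $Q(K)\Pr[N>K]\le\E[Q(N)\ind{N>K}]\to0$.
\end{proof}

The same limit shows that an uncapped auction with a positive floor and finite expected value has truthful welfare at most $G^*$. So Theorem~\ref{thm:main} is unchanged if the benchmark includes such auctions, as it does in~\cite{GIL}.

\section{The Factor 3 Cannot Be Improved}\label{app:lower}

We prove Theorem~\ref{thm:lower}. The market has three equal sources of welfare. The first two form the usual tight example for the prophet inequality. The third can be reached through a ceiling only if bids are truthful.

Let $m\ge3$ and $u=m^3$. The marginal cost is $0$ for the first $m$ licenses, $m(m+1)$ for licenses $m+1,\dots,m^2$, and $5m^3u$ thereafter. Firms 2 and 3 always have value $1$ and infinite capacity. Firm~1 has one of the following flat types, and is \emph{null} (has no value) with the remaining probability, which is at least $1-2/m$.
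\begin{center}
\begin{tabular}{cccc}
\toprule
type & value & capacity & probability\\
\midrule
$T_1$ & $m$ & $m+1$ & $1/m$\\
$T_2$ & $u+1$ & $m^2$ & $1/(m(u+1))$\\
$T_3$ & $u$ & $2mu$ & $1/(m^2u)$\\
\bottomrule
\end{tabular}
\end{center}
The \emph{contribution} of a type is its probability times the welfare when it occurs. Under any allocation, the null type, $T_1$ and $T_2$ each contribute at most $m$, and $T_3$ contributes at most $1$. If $T_2$ occurs and at most $m$ licenses are sold, it contributes at most $1$.

Under truthful bidding in $M(m,1,u+1)$, the four types contribute at least $m-2$, $m$, $m-2$ and $0$, respectively. Thus $\opt\ge3m-4$. Similarly $W(m,1)\ge2m-2$. We show that every auction $M(C,p,\pc)$ has an equilibrium of welfare at most $m+4$, which proves the first statement as $m\to\infty$. We have $\pc>1$, since demand at any lower ceiling is infinite.

\paragraph{The plain equilibrium.}
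Let $\pi=\max\{p,1\}$. Firms 2 and 3 bid truthfully. If firm~1 has capacity $k$, it takes the best of the following options, preferring earlier ones in a tie:
\begin{enumerate}
\item[(i)] buy nothing;
\item[(ii)] bid $\pi$ on $\min\{k,C\}$ licenses and win them at price $\pi$;
\item[(iii)] if $k\ge C$, bid $\pc$ on $k$ licenses and win them at price $\pc$.
\end{enumerate}
Any bid of firm~1 either wins at most $C$ licenses at a price of at least $\pi$, or wins at least $C$ licenses at price $\pc$. So this is a best response. Firms 2 and 3 have utility zero, and neither can bring the price below $1$ on its own. Hence the profile is an equilibrium, and nobody overbids. We use it in all cases but the last.

\paragraph{Case 1: $C>m$ or $p\ge m$.}
If $p\ge m$, nothing is sold when firm~1 is null or $T_1$. Otherwise $C>m$. Then $T_1$ buys $m+1$ licenses, whose value equals their social cost, and any further sales reduce welfare. When firm~1 is null, either nothing or $C$ licenses are sold, so welfare is at most zero. The expected welfare is at most $m+1$.

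\paragraph{Case 2: $C\le m$, $p<m$ and $\pc<u-1$.}
Type $T_3$ takes option (iii), which gives it more than $2mu>Cu$. It buys more than $m^2$ licenses, so it contributes at most $2-5m$. The expected welfare is negative.

\paragraph{Case 3: $C\le m$, $1<p<m$ and $\pc\ge u-1$.}
Option (iii) gives $T_2$ at most $2m^2$, and option (ii) gives it more than $u+1-m>2m^2$. So $T_2$ contributes at most $1$. The null type contributes nothing. The expected welfare is at most $m+2$.

\paragraph{Case 4: $C\le m$, $p\le1$ and $\pc\ge u-1$.}
Now let firm~2 bid $m$ on its first $C-1$ licenses and $1$ on all others. Firm~3 is truthful. To win two or more licenses without triggering the ceiling, firm~1 must pay at least $m$ for each. So it has a best response among four options: nothing, one license at price $1$, all $C$ licenses at price $m$, and its full capacity at price $\pc$. In each of these, firms 2 and 3 either pay $1$ per license or win nothing. As before, neither can bring the price below $1$, so this is an equilibrium.

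Type $T_1$ takes one license, so it contributes at most $2$. Type $T_2$ avoids the ceiling, because a single license already gives it $u>2m^2$. The expected welfare is at most $m+2+1+1=m+4$.

\medskip
For the second statement of the theorem, replace $T_1$ by the null type. Then $\opt\ge2m-4$. Use the plain equilibrium in all four cases. In Case~4, type $T_2$ again prefers (ii) to (iii), so the expected welfare is at most $m+2$ throughout.\qed

\section{Correlated Valuations Admit No Constant Factor}\label{app:correlated}

We prove Theorem~\ref{thm:correlated}. As in \cite[Example~2]{GIL}, the welfare is spread over $m$ scales of demand. We add rare states in which demand reduction penalizes any auction that covers many scales.

Let $B=m^22^m$ and $k_j=B^j$. Put $\gamma_1=1$ and $\gamma_{j+1}=\gamma_j+(2/B)^j$ for $1\le j\le m+1$. The marginal cost is $\gamma_1$ for the first $k_1$ licenses, $\gamma_j$ for licenses $k_{j-1}+1,\dots,k_j$ when $2\le j\le m+1$, and $\gamma_{m+2}$ thereafter. By induction and by summing a geometric series, for $1\le j\le m+2$,
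\begin{equation}\label{eq:scales}
\max_x\bigl(\gamma_jx-Q(x)\bigr)=\gamma_jk_j-Q(k_j)=2^j-2,\qquad \gamma_{m+2}-\gamma_j\le2(2/B)^j .
\end{equation}
Choose distinct numbers $w_1,\dots,w_m\in(\gamma_{m+1},\gamma_{m+2})$. For each $1\le l\le m$ there are two states.
\begin{itemize}
\item \emph{Normal state $l$} has probability $2^{-l}$. Firm~1 has value $\gamma_l$ and capacity $k_l$, and firm~2 is null.
\item \emph{Crowded state $l$} has probability $2^{-m}/m$. Firm~1 has value $w_l$ and infinite capacity. Firm~2 has value $\gamma_l$ and capacity $k_{l+1}/2$.
\end{itemize}
Under truthful bidding in $M(k_{m+1},1)$, normal state $l$ has welfare $2^l-2$, and crowded states have non-negative welfare. So $\opt\ge m-2$.

Fix an auction with cap $C$ and floor $p$. Demand at its ceiling is finite, so the ceiling exceeds every value and no firm gains by triggering it. Each non-null type identifies the state. Let firm~2 bid truthfully. In normal state $l$, firm~1 bids $p$ on $\min\{C,k_l\}$ licenses if $p<\gamma_l$, and abstains otherwise. In crowded state $l$, it takes the best of the following options, preferring earlier ones in a tie:
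\begin{enumerate}
\item[(i)] buy nothing;
\item[(ii)] bid $\max\{p,\gamma_l\}$ on $C$ licenses and win them at that price;
\item[(iii)] bid $p$ on $(C-k_{l+1}/2)^+$ licenses and win them at price $p$.
\end{enumerate}
Winning more licenses than in (iii) forces the price up to at least $\max\{p,\gamma_l\}$, so this is a best response. Under (iii), firm~2 receives its whole demand at the floor. Under (i) or (ii), it cannot buy below its value. So the profile is an equilibrium, and nobody overbids.

By \eqref{eq:scales}, each normal state contributes at most $1$ to the expected welfare. The crowded states together contribute at most $2^{-m}\cdot2^{m+2}=4$. Let $j$ be the largest index in $\{1,\dots,m+1\}$ with $k_j\le C$, or $j=0$ if there is none.

Suppose first that $j\le2$ or $p\ge\gamma_{j-2}$. Then the normal states $l\le j$ contribute at most $2$ in total, since nothing is sold in those with $l\le j-2$. If a normal state $l>j$ exists, then $C<k_{j+1}$, and by \eqref{eq:scales} the welfare in that state is at most
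\[
2^{j+1}+k_{j+1}(\gamma_{m+2}-\gamma_{j+1})\le6\cdot2^j .
\]
These states contribute at most $6$ in total. The expected welfare is at most $2+6+4=12$.

Suppose instead that $j\ge3$ and $p<\gamma_{j-2}$. Consider crowded state $j-1$, and write $w=w_{j-1}$. We have $C-k_j/2\ge C/2$ and
\[
\gamma_{j-1}-p>(2/B)^{j-2}\ge2(2/B)^{j-1}\ge w-\gamma_{j-1}.
\]
Hence $(C-k_j/2)(w-p)>C(w-\gamma_{j-1})$, and firm~1 chooses (iii). Firm~2 then receives $k_j/2$ licenses, so the welfare in this state is at most
\[
2^{m+2}-\tfrac12k_j\,(w-\gamma_{j-1})\le2^{m+2}-\tfrac12B^j(2/B)^{j-1}\le2^{m+2}-B .
\]
The crowded states therefore contribute at most $4-B\,2^{-m}/m=4-m$. The normal states contribute at most $m$, so the expected welfare is at most $4$.\qed

\end{document}
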